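\documentclass[a4paper,12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[hmargin=2cm,vmargin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{Question}{Question}

\newcommand{\norm}[1]{\lVert #1\rVert}
\tikzset{
 vx/.style={circle, draw=black!80, fill=white, inner sep=0mm, minimum size=5.5mm, font=\footnotesize},
 posi/.style={line width=0.45mm, blue},
 nega/.style={dashed, line width=0.45mm, red},
 lnk/.style={double, double distance=0.7mm, line width=0.25mm},
 len/.style={black, fill=white, inner sep=1pt, font=\scriptsize}}

\title{The girth threshold for mapping signed bipartite planar graphs to negative even cycles}
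\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A homomorphism of signed graphs is a mapping which preserves adjacencies, incidences and signs of closed walks. For signed bipartite graphs, the negative cycle $C_{-2k}$ plays the role that the odd cycle plays for graphs. As a bipartite analogue of the Jaeger--Zhang conjecture, Naserasr, Rollov\'a and Sopena conjectured that every signed bipartite planar graph of negative girth at least $4k-2$ maps to $C_{-2k}$. This was known to fail for $k=2$. Building on work of Jafari, Naserasr recently proved that negative girth $4k$ suffices, and more generally that a signed planar graph of negative girth at least $\ell$ has circular chromatic number less than $\frac{2\ell}{\ell-2}$.

We show that the conjecture fails for every $k\geq 2$, so the exact threshold is $4k$. In fact there are signed bipartite planar graphs of girth $4k-2$ whose circular chromatic number exceeds any given number below $2+\frac{6}{6k-5}$, whereas the conjecture predicts at most $2+\frac{6}{6k-3}$. We also prove that, for every even $\ell\geq 4$, the supremum of the circular chromatic numbers of signed planar graphs of negative girth at least $\ell$ is exactly $\frac{2\ell}{\ell-2}$.
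\end{abstract}

\section{Introduction}

A \emph{signed graph} $\hat G=(G,\sigma)$ is a graph $G$ whose edges are labeled positive or negative by a signature $\sigma$. \emph{Switching} at a vertex reverses the signs of the edges incident with it. A closed walk is \emph{negative} if it uses negative edges an odd number of times, and \emph{positive} otherwise; switching does not affect this. The \emph{negative girth} of $\hat G$ is the length of a shortest negative cycle, and the \emph{girth} of $\hat G$ is that of $G$. We say that $\hat G$ admits a \emph{homomorphism}, or \emph{maps}, to $\hat H$ if, after some switchings in $\hat G$, there is a graph homomorphism of $G$ to $H$ which preserves the sign of each edge. The negative cycle of length $2k$ is denoted $C_{-2k}$.

The Jaeger--Zhang conjecture \cite{Z02} extends Gr\"otzsch's theorem by claiming that every planar graph of odd girth at least $4k+1$ maps to $C_{2k+1}$. Signs give the question a meaning for even cycles as well, and the following analogue was proposed by Naserasr, Rollov\'a and Sopena.

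\begin{conjecture}[\cite{NRS15}]\label{conj:NRS}
Every signed bipartite planar graph of negative girth at least $4k-2$ maps to $C_{-2k}$.
\end{conjecture}

The case $k=1$ is trivial. The case $k=2$ would have implied the Four-Color Theorem, but it was disproved by Naserasr, Pham and Wang \cite{NPW22}, who showed that the right value for $C_{-4}$ is $8$. Their example is a subdivision of the non-4-colorable signed planar graph of Kardo\v{s} and Narboni \cite{KN21}, and is particular to $k=2$. As far as we know, the conjecture has remained open for every $k\geq 3$. Its conclusion was proved for negative girth $8k-2$ in \cite{CNS20}, for $6k-2$ in \cite{LNWZ24}, and for $6k-4$ with $k\leq 4$ in \cite{LSWW24}.

These are statements about the circular chromatic number of signed graphs, introduced by Naserasr, Wang and Zhu \cite{NWZ21}.

\begin{definition}\label{def:circular}
For $r\geq 2$, a \emph{circular $r$-coloring} of $\hat G$ is a mapping $\varphi$ of $V(G)$ to a circle of circumference $r$ such that $\varphi(x)$ is at distance at least $1$ from $\varphi(y)$ when $xy$ is a negative edge, and at distance at least $1$ from the antipode of $\varphi(y)$ when $xy$ is a positive edge. The \emph{circular chromatic number} $\chi_c(\hat G)$ is the infimum of those $r$ for which such a coloring exists.
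\end{definition}

We use the sign convention of \cite{N26}. In \cite{NWZ21,KNNW} the roles of the two signs are exchanged. This makes no difference for bipartite graphs, where switching at all vertices of one part reverses every sign. A signed graph has a circular $r$-coloring exactly when $\chi_c(\hat G)\leq r$ \cite{NWZ21}, and a signed bipartite graph maps to $C_{-2k}$ exactly when $\chi_c(\hat G)\leq \frac{4k}{2k-1}$ \cite{NW23}.

Kardo\v{s}, Narboni, Naserasr and Wang \cite{KNNW} proved that $\chi_c<4$ for signed bipartite planar simple graphs, a class on which the supremum of $\chi_c$ is $4$ \cite{NWZ21}. They asked about similar bounds for other girths. Using Jafari's theorem on circular flows \cite{J26}, Naserasr has now obtained one for every value of the negative girth.

\begin{theorem}[{\cite[Theorem 2 and Corollary 6]{N26}}]\label{thm:upper}
For $\ell\geq 3$, every signed planar graph $\hat G$ of negative girth at least $\ell$ satisfies $\chi_c(\hat G)<\frac{2\ell}{\ell-2}$. In particular, every signed bipartite planar graph of negative girth at least $4k$ maps to $C_{-2k}$.
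\end{theorem}

This leaves two problems on lower bounds.

\begin{problem}\label{prob:threshold}
What is the smallest even $g$ such that every signed bipartite planar graph of negative girth at least $g$ maps to $C_{-2k}$?
\end{problem}

\begin{problem}\label{prob:sup}
What is the supremum of $\chi_c$ over signed planar graphs of negative girth at least $\ell$?
\end{problem}

Our main result solves Problem~\ref{prob:threshold}, and shows that Conjecture~\ref{conj:NRS} is true only in its trivial case.

\begin{theorem}\label{thm:main}
For every $k\geq 2$ there is a signed bipartite planar graph of girth $4k-2$, on $(2k-1)(14k-12)+1$ vertices, which does not map to $C_{-2k}$. Hence the answer to Problem~\ref{prob:threshold} is $4k$ for every $k\geq 2$.
\end{theorem}

For signed bipartite planar graphs of negative girth at least $4k-2$, Conjecture~\ref{conj:NRS} claims $\chi_c\leq 2+\frac{6}{6k-3}$, while Theorem~\ref{thm:upper} gives $\chi_c<2+\frac{6}{6k-6}$. The truth is nearer to the second value.

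\begin{theorem}\label{thm:bipartite}
For every $k\geq 2$ and every $r<2+\frac{6}{6k-5}$ there is a signed bipartite planar graph $\hat G$ of girth $4k-2$ with $\chi_c(\hat G)>r$.
\end{theorem}

For $k=2$ the value is $\frac{20}{7}$, which can also be obtained by subdividing the recent example of Wang and Zhou \cite{WZ26}. Finally, we solve Problem~\ref{prob:sup} for all even $\ell$.

\begin{theorem}\label{thm:even}
For every even $\ell\geq 4$, the supremum of the circular chromatic numbers of signed planar graphs of negative girth at least $\ell$ is $\frac{2\ell}{\ell-2}$.
\end{theorem}

When $\ell$ is a multiple of $4$, subdivisions of the examples of \cite{NWZ21,KNNW} give the lower bound, so the new case is $\ell\equiv 2\pmod 4$. In Theorems~\ref{thm:main} and~\ref{thm:even} the upper bounds are those of Theorem~\ref{thm:upper}. None of our constructions depends on that theorem.

In Section~\ref{sec:main} we build a signed graph with two terminals at distance $2k-1$ which constrains them as a path of length $2k-3$ would, and we deduce Theorem~\ref{thm:main}. Section~\ref{sec:operations} gives three operations that strengthen such a constraint without bringing the terminals closer. They are iterated in Section~\ref{sec:circular} to prove Theorems~\ref{thm:bipartite} and~\ref{thm:even}. The last section discusses what remains open.

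\section{Signed bipartite planar graphs of girth $4k-2$}\label{sec:main}

It is convenient to rescale the circle so that each edge allows a step of length at most $1$. For a real number $Q>1$ and $x\in\mathbb R/2Q\mathbb Z$, let $\norm{x}\in[0,Q]$ be the distance from $x$ to $0$. Note that $\norm{x+Q}=Q-\norm{x}$, and that $|a|\geq\norm{a}$ for every real number $a$.

\begin{definition}
A \emph{$Q$-map} of $\hat G$ is a mapping $f:V(G)\to \mathbb R/2Q\mathbb Z$ such that $\norm{f(x)-f(y)}\leq 1$ for each positive edge $xy$, and $\norm{f(x)-f(y)-Q}\leq 1$ for each negative edge $xy$.
\end{definition}

Switching at a vertex corresponds to adding $Q$ to its image.

\begin{proposition}\label{prop:Qmap}
A signed graph $\hat G$ has a $Q$-map if and only if $\chi_c(\hat G)\leq \frac{2Q}{Q-1}$. If $\hat G$ maps to $C_{-2k}$, then it has a $2k$-map.
\end{proposition}

\begin{proof}
Let $r=\frac{2Q}{Q-1}$. On a circle of circumference $r$, being at distance at least $1$ from a point means being at distance at most $\frac r2-1=\frac1{Q-1}$ from its antipode. So multiplication by $Q-1$ is a bijection from circular $r$-colorings to $Q$-maps. For the second claim, label the vertices of $C_{-2k}$ by $0,1,\dots,2k-1$ in cyclic order, and switch so that the only negative edge joins $2k-1$ to $0$. This labeling is a $2k$-map, and we compose the homomorphism with it.
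\end{proof}

In our constructions a \emph{positive path} has only positive edges, and a \emph{negative path} has exactly one negative edge. Paths added to a graph always have new internal vertices.

Let $f$ be a $Q$-map. If $x$ and $y$ are joined by a negative path of length $m$, then $\norm{f(x)-f(y)-Q}\leq m$, that is,
\begin{equation}\label{eq:negative}
\norm{f(x)-f(y)}\geq Q-m.
\end{equation}
For a positive edge traversed from $x$ to $y$, let $\Delta(xy)$ be the unique real number in $[-1,1]$ representing $f(y)-f(x)$. For a walk $W$ from $x$ to $y$ consisting of $m$ positive edges, let $\Delta(W)$ be the sum of these numbers along $W$. Then
\begin{equation}\label{eq:positive}
|\Delta(W)|\leq m \qquad\text{and}\qquad \Delta(W)\equiv f(y)-f(x)\pmod{2Q}.
\end{equation}

\begin{definition}
Let $p\geq 2$ be an integer. A \emph{$p$-link} is a connected signed plane graph $L$ of negative girth at least $2p$, with two \emph{terminals} $u$ and $v$ which lie on the outer face and are at distance $p$. It is \emph{strong} if it is bipartite and has girth at least $2p$. Given $Q$, we say that $L$ has \emph{reach at most $t$} if $\norm{f(u)-f(v)}\leq t$ for every $Q$-map $f$ of $L$.
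\end{definition}

For example, a positive path of length $p$ is a strong $p$-link of reach at most $p$. When discussing $p$-links we always take
\[
Q=p+\lambda \quad\text{with } \lambda>0 .
\]
By rotating and reflecting the circle, any $Q$-map of a $p$-link can be \emph{normalized} so that $f(u)=0$ and $f(v)=D$, where $D=\norm{f(u)-f(v)}$. Since $p<Q$, it then follows from \eqref{eq:positive} that $\Delta(P)=D$ for every positive path $P$ of length $p$ from $u$ to $v$. If $x$ is the vertex at distance $i$ from $u$ along such a path, and $h(x)$ is the value of $\Delta$ on the subpath from $u$ to $x$, then the real number $h(x)$ represents $f(x)$ and
\begin{equation}\label{eq:position}
i-s\leq h(x)\leq i,\qquad\text{where } s=p-D.
\end{equation}

We now define the link on which the main result rests.

\begin{definition}
Let $k\geq 2$. The signed graph $S_k$, with terminals $u$ and $v$, is built on the vertices $u,v,w,x_1,x_2,x_3,x_4$ by adding:
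\begin{itemize}
\item a positive path of length $k$ from $u$ to each of $x_1,x_2,x_3,x_4$;
\item a positive path of length $k-1$ from each of $x_1,x_4$ to $v$;
\item a positive path of length $k$ from each of $x_2,x_3$ to $w$, and a positive edge $wv$;
\item a negative path of length $2k-2$ from $x_i$ to $x_{i+1}$, for $i=1,2,3$.
\end{itemize}
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\node[vx] (u) at (0,2.1) {$u$};
\node[vx] (x1) at (-4.2,0) {$x_1$};
\node[vx] (x2) at (-1.4,0) {$x_2$};
\node[vx] (x3) at (1.4,0) {$x_3$};
\node[vx] (x4) at (4.2,0) {$x_4$};
\node[vx] (w) at (0,-1.4) {$w$};
\node[vx] (v) at (0,-2.8) {$v$};
\foreach \i in {1,2,3,4} {\draw[posi] (u) -- node[len] {$k$} (x\i);}
\draw[posi] (x1) -- node[len] {$k-1$} (v);
\draw[posi] (x4) -- node[len] {$k-1$} (v);
\draw[posi] (x2) -- node[len] {$k$} (w);
\draw[posi] (x3) -- node[len] {$k$} (w);
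\draw[posi] (w) -- node[len] {$1$} (v);
\draw[nega] (x1) -- node[len] {$2k-2$} (x2);
\draw[nega] (x2) -- node[len] {$2k-2$} (x3);
\draw[nega] (x3) -- node[len] {$2k-2$} (x4);
\end{tikzpicture}
\caption{The link $S_k$. Solid lines are positive paths and dashed lines are negative paths, of the indicated lengths.}
\label{fig:S}
\end{figure}

\begin{lemma}\label{lem:Slink}
The signed graph $S_k$ is a strong $(2k-1)$-link on $14k-12$ vertices.
\end{lemma}

\begin{proof}
Figure~\ref{fig:S} shows an embedding with $u$ and $v$ on the outer face. The twelve paths have $14k-7$ edges in total, so there are $(14k-7)-12+7$ vertices. Assign parity $0$ to $u$ and $w$, parity $1$ to $v$, and the parity of $k$ to each $x_i$. This agrees with the lengths of all twelve paths, so $S_k$ is bipartite. A path from $u$ to $v$ uses $k$ edges before it first meets $X=\{x_1,\dots,x_4\}$, and at least $k-1$ edges after it last meets $X$. Hence the terminals are at distance $2k-1$.

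The graph $S_k-X$ is a forest, and each of its components sends at most one edge to each $x_i$. So every cycle meets $X$ at least twice, and is cut by $X$ into at least two segments. Consider the paths with both ends in $X$ and no internal vertex in $X$. The three negative paths and the path from $x_1$ to $x_4$ through $v$ have length $2k-2$, and they join four different pairs of vertices. All the others have length $2k$. Thus a cycle with two segments has length at least $4k-2$, and a cycle with more segments has length at least $6k-6\geq 4k-2$.
\end{proof}

\begin{lemma}\label{lem:Sreach}
Let $k\geq2$, $p=2k-1$ and $\frac13<\lambda\leq 1$. Then $S_k$ has reach at most $p-2\lambda$.
\end{lemma}

\begin{proof}
Suppose to the contrary that $f$ is a normalized $Q$-map with $s=p-D<2\lambda$. Note that $s\geq 0$. Let $P_i$ be the path from $u$ to $v$ through $x_i$ formed by the positive paths in the definition of $S_k$. Thus $P_1$ and $P_4$ have length $p$, while $P_2$ and $P_3$ have length $p+2$ and end with the edge $wv$. Let $a_i\in[-k,k]$ be the value of $\Delta$ on the part of $P_i$ from $u$ to $x_i$. As $a_i$ represents $f(x_i)$, inequality \eqref{eq:negative} gives
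\begin{equation}\label{eq:rung}
|a_i-a_{i+1}|\geq Q-(2k-2)=1+\lambda \qquad (i=1,2,3).
\end{equation}
By \eqref{eq:position}, both $a_1$ and $a_4$ lie in $[k-s,k]$.

Let $i\in\{2,3\}$. Since $p+2<2Q$, it follows from \eqref{eq:positive} that $\Delta(P_i)$ is either $D$ or $D-2Q$. We call $P_i$ \emph{forward} in the first case and \emph{backward} in the second. The part of $P_i$ after $x_i$ has $k+1$ edges, so $|\Delta(P_i)-a_i|\leq k+1$.

If $P_2$ is forward, then $a_2\geq D-(k+1)=k-2-s$. Moreover $a_2-a_1\leq s<2\lambda\leq 1+\lambda$, so \eqref{eq:rung} forces $a_2\leq a_1-1-\lambda\leq k-1-\lambda$. The same argument applies to $P_3$, with $a_4$ in place of $a_1$. Hence
\begin{equation}\label{eq:forward}
k-2-s\leq a_i\leq k-1-\lambda \qquad\text{if $P_i$ is forward.}
\end{equation}
If $P_i$ is backward, then $a_i\leq D-2Q+k+1=-k+2-2\lambda-s$. Hence
\begin{equation}\label{eq:backward}
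-k\leq a_i\leq -k+2-2\lambda \qquad\text{if $P_i$ is backward.}
\end{equation}
There are three cases.

\begin{itemize}
\item Both $P_2$ and $P_3$ are forward. By \eqref{eq:forward}, $|a_2-a_3|\leq 1+s-\lambda<1+\lambda$, contradicting \eqref{eq:rung}.

\item Both are backward. By \eqref{eq:backward}, $|a_2-a_3|\leq 2-2\lambda<1+\lambda$, again contradicting \eqref{eq:rung}.

\item One, say $P_2$, is forward and the other is backward. Let $P_i'$ be the part of $P_i$ from $u$ to $w$. The two paths share their last edge, so
\[
\Delta(P_2')-\Delta(P_3')=2Q=4k-2+2\lambda .
\]
On the other hand $\Delta(P_2')\leq a_2+k\leq 2k-1-\lambda$ by \eqref{eq:forward}, and $\Delta(P_3')\geq -2k$. Thus $4k-2+2\lambda\leq 4k-1-\lambda$, contradicting $\lambda>\frac13$. \qedhere
\end{itemize}
\end{proof}

It remains to use $S_k$ as the spoke of an odd wheel. Placing gadgets in an odd wheel is also the last step in the non-planar counterexamples of Han, Li, Wu and Zhang \cite{HLWZ18} to Jaeger's circular flow conjecture.

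\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p=2k-1$. Take $p$ copies of $S_k$, identify their terminals $u$ into one vertex $o$, and let $v_1,\dots,v_p$ be the other terminals. Join $v_i$ to $v_{i+1}$ by a negative path of length $2$, with indices modulo $p$. The resulting signed graph $\hat W_k$ is planar and has $p(14k-12)+1$ vertices. It is bipartite, with $o$ in one part and all the $v_i$ in the other.

A cycle inside one copy of $S_k$ has length at least $2p$ by Lemma~\ref{lem:Slink}. The cycle formed by the added paths has length $2p$. Any other cycle passes through $o$ and crosses two copies of $S_k$ from terminal to terminal, so it also has length at least $2p$. Therefore $\hat W_k$ has girth $4k-2$.

Suppose that $\hat W_k$ maps to $C_{-2k}$. By Proposition~\ref{prop:Qmap} it has a $2k$-map $f$, and we may take $f(o)=0$. By Lemma~\ref{lem:Sreach} with $\lambda=1$, each $f(v_i)$ is represented by a real number $b_i$ with $|b_i|\leq 2k-3$. By \eqref{eq:negative} we have $|b_i-b_{i+1}|\geq 2k-2$. So for each $i$, one of $b_i$ and $b_{i+1}$ is positive and the other is negative. This is impossible because $p$ is odd.

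Thus negative girth $4k-2$ does not suffice, while $4k$ does by Theorem~\ref{thm:upper}.
\end{proof}

\section{Reach-reducing operations}\label{sec:operations}

Given a $p$-link $L$, let $L^-$ be obtained from it by switching at one terminal. If $L$ has reach at most $t$, then every $Q$-map $f$ of $L^-$ satisfies
\begin{equation}\label{eq:switched}
\norm{f(u)-f(v)}\geq Q-t.
\end{equation}
To \emph{insert} $L^-$ between two vertices is to identify them with the terminals of a new copy of $L^-$. When the two vertices lie on a common face, this can be done inside that face. If a cycle uses an edge of an inserted copy but is not contained in it, then it \emph{crosses} the copy from one terminal to the other, using at least $p$ of its edges. The same holds for a path whose ends are both outside the copy.

The first operation is the twin construction behind the extremal examples of \cite{NWZ21,KNNW}, with paths in place of edges. Let $p$ be even. Join new terminals $u$ and $v$ by two positive paths of length $p$, and insert $L^-$ between their midpoints $x$ and $x'$, in the inner face. Call the result $A(L)$.

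\begin{lemma}\label{lem:A}
Let $p$ be even. If $L$ is a strong $p$-link of reach at most $t$, then $A(L)$ is a strong $p$-link of reach at most $t-\lambda$.
\end{lemma}

\begin{proof}
The two paths form a cycle of length $2p$ on which $x$ and $x'$ are at distance $p$, as they are in $L^-$. It follows that $A(L)$ is a strong $p$-link. For a normalized $Q$-map, \eqref{eq:switched} and \eqref{eq:position} give $Q-t\leq|h(x)-h(x')|\leq p-D$, that is, $D\leq t-\lambda$.
\end{proof}

From now on in this section, $p=2k-1$ with $k\geq 2$. A path of length $p$ then has a middle edge but no middle vertex, and we give two ways around this.

The first preserves bipartiteness. Join new terminals $u$ and $v$ by positive paths $P_1,\dots,P_N$ of length $p$, drawn in this order, where $N\geq2$. Let $y_i$ and $z_i$ be the vertices of $P_i$ at distance $k-1$ and $k$ from $u$. For each $i<N$ insert $L^-$ between $z_i$ and $y_{i+1}$, in the inner face bounded by $P_i$ and $P_{i+1}$. Call the result $B_N(L)$; see Figure~\ref{fig:operations}. The idea of forcing a steady drift along a long chain between two fixed vertices also appears in the lower bounds for circular choosability of \cite{HKMS09}.

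\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\node[vx] (u) at (0,2.5) {$u$};
\node[vx] (v) at (0,-2.5) {$v$};
\foreach \i/\x in {1/-2.7,2/-0.9,3/0.9,4/2.7} {
  \node[vx] (y\i) at (\x,0.8) {$y_\i$};
  \node[vx] (z\i) at (\x,-0.8) {$z_\i$};
  \draw[posi] (u) -- (y\i) -- (z\i) -- (v);}
\draw[lnk] (z1) -- (y2);
\draw[lnk] (z2) -- (y3);
\draw[lnk] (z3) -- (y4);
\begin{scope}[xshift=8.3cm]
\node[vx] (U) at (0,2.5) {$u$};
\node[vx] (V) at (0,-2.5) {$v$};
\node[vx] (Y) at (-2.9,1) {$y$};
\node[vx] (Z) at (-2.9,-1) {$z$};
\node[vx] (YY) at (2.9,1) {$y'$};
\node[vx] (ZZ) at (2.9,-1) {$z'$};
\node[vx] (M) at (-1.7,0) {$m$};
\node[vx] (MM) at (1.7,0) {$m'$};
\draw[posi] (U) -- (Y) -- (Z) -- (V);
\draw[posi] (U) -- (YY) -- (ZZ) -- (V);
\draw[posi] (Y) -- (M) -- (Z);
\draw[posi] (YY) -- (MM) -- (ZZ);
\draw[nega] (M) -- node[len] {$p-1$} (MM);
\draw[lnk] (Y) to[bend left=15] (MM);
\draw[lnk] (Z) to[bend right=15] (MM);
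\end{scope}
\end{tikzpicture}
\caption{The links $B_4(L)$ and $T(L)$. Solid lines at $u$ and $v$ are positive paths of length $k-1$, and the other solid lines are positive edges. Double lines are copies of $L^-$.}
\label{fig:operations}
\end{figure}

\begin{theorem}\label{thm:B}
If $L$ is a strong $p$-link of reach at most $t$, where $t<Q-1$, then for all large enough $N$ the signed graph $B_N(L)$ is a strong $p$-link of reach at most $t-1-\lambda$.
\end{theorem}

\begin{proof}
In the bipartite graph $H=P_1\cup\dots\cup P_N$ the vertices $z_i$ and $y_{i+1}$ are at distance $p$, as they are in $L^-$. So $B_N(L)$ is bipartite. A cycle inside $H$, or inside one copy of $L^-$, has length at least $2p$. So does a cycle which crosses at least two copies. A cycle which crosses exactly one copy returns through $H$, and thus also has length at least $2p$. A path from $u$ to $v$ lies in $H$ or crosses a copy, so it has length at least $p$. Hence $B_N(L)$ is a strong $p$-link.

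Let $\delta=Q-t>1$, and take $N$ with $(N-1)(\delta-1)>p$. Suppose that a normalized $Q$-map has $D>t-1-\lambda$, or equivalently $s=p-D<\delta+1$. By \eqref{eq:position},
\[
h(y_{i+1})-h(z_i)\leq (k-1)-(k-s)=s-1<\delta .
\]
By \eqref{eq:switched} we have $|h(y_{i+1})-h(z_i)|\geq\delta$, and therefore $h(y_{i+1})\leq h(z_i)-\delta$. It follows that
\[
h(z_{i+1})\leq h(y_{i+1})+1\leq h(z_i)-(\delta-1)\qquad\text{for all } i<N.
\]
Thus $h(z_1)-h(z_N)>p$. But \eqref{eq:position} gives $h(z_1)-h(z_N)\leq s\leq p$, a contradiction.
\end{proof}

For $\lambda\leq1$ a positive path of length $p$ does not satisfy the hypothesis $t<Q-1$, and we will need $S_k$ to start the iteration. The next operation needs no such start, but it creates positive triangles.

Join new terminals $u$ and $v$ by two positive paths $P$ and $P'$ of length $p$. Let $y,z$ be the vertices of $P$ at distance $k-1$ and $k$ from $u$, and let $y',z'$ be the corresponding vertices of $P'$. Add a vertex $m$ joined to $y$ and $z$ by positive edges, and a vertex $m'$ joined to $y'$ and $z'$ by positive edges. Finally add three \emph{connectors}: a negative path $R$ of length $p-1$ from $m$ to $m'$, a copy of $L^-$ between $y$ and $m'$, and a copy of $L^-$ between $z$ and $m'$. Call the result $T(L)$, embedded as in Figure~\ref{fig:operations}.

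\begin{theorem}\label{thm:T}
If $L$ is a $p$-link of reach at most $t$, where $t<Q$, then $T(L)$ is a $p$-link of reach at most $t-\lambda$.
\end{theorem}

\begin{proof}
Let $H$ be the subgraph formed by $P$, $P'$ and the two triangles. All its edges are positive. In $H$, a path from $\{y,z,m\}$ to $m'$ must pass through $u$ or $v$. Hence the distance in $H$ from $m'$ to $m$ is $p+1$, and that from $m'$ to each of $y$ and $z$ is $p$.

Let $C$ be a negative cycle of $T(L)$ which is not contained in a copy of $L^-$. It crosses at least one connector, and at most two, since all three end at $m'$. If it crosses exactly one, then the distances above show that $C$ has length at least $2p$. If it crosses two, then it uses at least $(p-1)+p$ of their edges. It also uses an edge of $H$, because their ends other than $m'$ are distinct. So $T(L)$ has negative girth at least $2p$. A path from $u$ to $v$ inside $H$ has length at least $p$, and one which crosses a connector has length at least $(p-1)+2$. Thus $T(L)$ is a $p$-link.

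Let $\delta=Q-t>0$, and suppose that a normalized $Q$-map $f$ has $D>t-\lambda$, or equivalently $s<\delta$. Since $3<2Q$, \eqref{eq:positive} shows that $\Delta$ is zero around each of the two triangles. We may therefore set
\[
h(m)=h(y)+\Delta(ym)=h(z)+\Delta(zm),
\]
and define $h(m')$ in the same way. These numbers represent $f(m)$ and $f(m')$. By \eqref{eq:position},
\[
k-1-s\leq h(z')-1\leq h(m')\leq h(y')+1\leq k .
\]
Also $h(y)\leq k-1$ and $h(z)\geq k-s$. So both $h(y)-h(m')$ and $h(m')-h(z)$ are at most $s$, which is less than $\delta$. By \eqref{eq:switched} both have absolute value at least $\delta$. Hence both are negative, that is,
\[
h(y)<h(m')<h(z).
\]
Together with $h(z)-1\leq h(m)\leq h(y)+1$, this gives $|h(m)-h(m')|<1$. But applying \eqref{eq:negative} to $R$ gives $|h(m)-h(m')|\geq 1+\lambda$, a contradiction.
\end{proof}

\section{Signed planar graphs of even negative girth}\label{sec:circular}

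A link of reach at most $t$, with $t<0$, has no $Q$-map at all. Each of our operations lowers the bound on the reach by a fixed amount, so it is enough to repeat it.

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $p=2k-1$. As $\lambda$ decreases to $\frac13$, the number $\frac{2Q}{Q-1}=2+\frac{2}{2k-2+\lambda}$ increases to $2+\frac{6}{6k-5}$. Fix $\lambda\in(\frac13,1]$ with $\frac{2Q}{Q-1}>r$.

By Lemmas~\ref{lem:Slink} and~\ref{lem:Sreach}, $L_0=S_k$ is a strong $p$-link of reach at most $t_0=p-2\lambda$. Since $3\lambda>1$, we have $t_0<Q-1$. So Theorem~\ref{thm:B} can be applied repeatedly, and for each $j$ it gives a strong $p$-link $L_j$ of reach at most $t_0-j(1+\lambda)$. For large $j$ this number is negative. Then $L_j$ has no $Q$-map, and $\chi_c(L_j)>r$ by Proposition~\ref{prop:Qmap}. The signed graph $L_j$ is bipartite and planar. Its girth is exactly $2p=4k-2$, since its terminals are joined by two internally disjoint paths of length $p$.
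\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Let $p=\ell/2$ and $\lambda>0$, and let $L_0$ be a positive path of length $p$. Put $L_{j+1}=A(L_j)$ if $p$ is even, and $L_{j+1}=T(L_j)$ if $p$ is odd. By Lemma~\ref{lem:A} and Theorem~\ref{thm:T}, $L_j$ is a $p$-link of reach at most $p-j\lambda$. For $j>p/\lambda$ it is therefore a signed planar graph of negative girth at least $\ell$ with
\[
\chi_c(L_j)>\frac{2(p+\lambda)}{p+\lambda-1}.
\]
As $\lambda$ tends to $0$, the right side tends to $\frac{2p}{p-1}=\frac{2\ell}{\ell-2}$. The matching upper bound is Theorem~\ref{thm:upper}.
\end{proof}

\section{Discussion and Questions}

Theorem~\ref{thm:main} also determines the girth at which mapping to $C_{-2k}$ becomes easy to decide. Dross, Foucaud, Mitsou, Ochem and Pierron \cite{DFMOP20} proved that, for fixed $k\geq 2$ and $g$, either every signed bipartite planar graph of girth at least $g$ maps to $C_{-2k}$, or it is NP-complete to decide whether a signed planar graph of girth at least $g$ does. So the problem is NP-complete for $g=4k-2$. For any larger $g$, Theorem~\ref{thm:upper} shows that a mapping exists exactly when the graph is bipartite.

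When $4$ divides $\ell$, the examples for Theorem~\ref{thm:even} are bipartite. For the other even values of $\ell$ they contain triangles, and we have not determined the supremum over bipartite graphs.

\begin{Question}
What is the supremum of $\chi_c$ over signed bipartite planar graphs of negative girth at least $4k-2$? In particular, is it smaller than $2+\frac{1}{k-1}$?
\end{Question}

Problem~\ref{prob:sup} also remains open for odd $\ell$. For $\ell=3$, the example of \cite{WZ26} shows that the answer is between $5$ and $6$. Our constructions do not decide the Jaeger--Zhang conjecture itself, as they rely on negative cycles of even length.

Finally, the proof of Lemma~\ref{lem:Sreach} uses the positive cycle $P_1\cup P_4$, of length $4k-2$, to keep the images of $x_1$ and $x_4$ close together. This suggests a way to repair Conjecture~\ref{conj:NRS}.

\begin{Question}
Let $\hat G$ be a signed bipartite planar graph in which every negative cycle has length at least $4k-2$ and every positive cycle has length at least $4k$. Does $\hat G$ map to $C_{-2k}$?
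\end{Question}

For $k=2$ a positive answer would imply the Four-Color Theorem; compare \cite[Section~5]{NPW22}.

\end{document}
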